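\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of the fat $K_4$ minor theorem]{A short proof of the characterisation of graphs\\ quasi-isometric to $K_4$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Albrechtsen, Jacobs, Knappe and Wollan that graphs without a $K$-fat $K_4$ minor are quasi-isometric to $K_4$-minor-free graphs, with constants depending only on $K$. The proof partitions the graph by a single recursion, one ball at a time. It covers infinite graphs, and it needs neither graph-decompositions nor the coarse Menger theorem for two paths.
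\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-isometry and fat minors}

A fat minor is a minor whose branch sets and branch paths stay far from each other, so that it remains visible at a large scale. Georgakopoulos and Papasoglu~\cite{GP} conjectured that, for every finite graph $X$, excluding $X$ as a fat minor forces a graph to be quasi-isometric to an $X$-minor-free graph. This is false in general~\cite{DHIM}, and already for $X=K_6$~\cite{ADGsmall}. It is true for cycles and stars~\cite{GP}, for $K_4^-$~\cite{FP} and for $K_{2,t}$~\cite{ADG}. Albrechtsen, Jacobs, Knappe and Wollan proved it for $K_4$.

\begin{mainresult}[{\cite[Theorem~2]{AJKW}}]\label{thm:main}
There is a function $f\colon\N\to\N\times\N$ with the following property. If a graph, finite or infinite, has no $K$-fat $K_4$ minor, then it is $f(K)$-quasi-isometric to a $K_4$-minor-free graph.
\end{mainresult}

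\subsection{Our result}

We give a simpler proof of Theorem~\ref{thm:main}, in the following form.

\begin{mainresult}\label{thm:partition}
Let $K\in\N$, and let $G$ be a graph with no $K$-fat $K_4$ minor. Then $G$ has a partition whose quotient has no $K_4$ minor and each of whose parts lies in a ball of radius $13500K$.
\end{mainresult}

\noindent By Lemma~\ref{lem:QI}, this gives Theorem~\ref{thm:main} with $f(K)=(27000K+1,1)$. It also gives the version of the theorem for graph-decompositions, \cite[Theorem~$2'$]{AJKW}. Indeed, in the terminology used there, the closed neighbourhoods of the parts form an honest $(13500K+1,1)$-radial decomposition modelled on the quotient; the bounds in~\cite{AJKW} are $(25235K+71,22)$.

\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. Ours is simpler in two respects.

First, the proof in~\cite{AJKW} nests two infinite recursions. The inner one builds decompositions modelled on two-terminal series-parallel graphs \cite[Lemma~5.8]{AJKW}. These are then contracted, glued and restricted \cite[Lemmas~5.2, 5.3 and~5.11]{AJKW} to make one step of the outer recursion, and both their width and their spread have to be tracked throughout. We use one recursion, whose steps each cut a single ball out of a component and are never revised. What makes this possible is that all balls are thickened by the same amount, and that the invariant~\ref{G3} below stops their radii from growing.

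Second, the proof in~\cite{AJKW} relies on the coarse Menger theorem for two paths~\cite{AHJKW,GP}; see also~\cite{NSS}. The proofs of that theorem assemble two distant paths from a long sequence of detours around a shortest path. We consider such detours too, but in the absence of a fat $K_4$ one longest detour already locates the required separator (Lemma~\ref{lem:cut}).

We keep several geometric ideas of~\cite{AJKW}. Our Lemmas~\ref{lem:theta} and~\ref{lem:tripod} are variants of Lemmas~5.5 and~5.9 there, with essentially the same constructions and shorter verifications; a relative of the latter is the tripod lemma of~\cite{DGHLM}. The idea of carrying along a path far from the current component comes from \cite[Lemma~5.7]{AJKW}, and the case distinction in the proof of Lemma~\ref{lem:one} from \cite[Lemma~5.4]{AJKW}. Obtaining quasi-isometries from partitions is standard (see e.g.~\cite{ADG}), and removing parts so that every remaining component sees only a few of them is familiar from cops-and-robber arguments~\cite{Andreae}. None of the results of these papers is used without proof.

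\subsection{How this paper is organised}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:moves} sets up the recursion and reduces Theorem~\ref{thm:partition} to finding one step of it. Section~\ref{sec:proof} finds that step.

\section{Preliminaries}\label{sec:prelim}

Graphs may be infinite, and $0\in\N$. We identify subgraphs and walks with their vertex sets where convenient. An \emph{$A$--$B$ path} has its first vertex, and no other, in $A$, and its last vertex, and no other, in $B$. Every connected set that meets $A$ and $B$ contains such a path. A path runs \emph{through} $D$ if its inner vertices lie in $D$. A set $C$ \emph{attaches} to a set disjoint from it if some edge joins the two. We write $\partial C$ for the set of vertices of $C$ with a neighbour outside $C$.

\subsection{Distance and balls}

Distances $d=d_G$ are measured in the whole graph $G$. We write $N_r(U)$ for the set of vertices at distance at most $r$ from $U$. A \emph{ball} is a set $N_r(v)$ with a specified centre $v$ and radius $r\in\N$. Balls are connected, and if $A$ is a ball of radius $r$, then $N_j(A)$ is a ball of radius $r+j$.

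Let $A,B$ be disjoint balls of radius at least $j$. To \emph{shrink them by $j$} is to pass to the concentric balls $A^\circ,B^\circ$ whose radii are smaller by $j$. Then $A=N_j(A^\circ)$, so every vertex of $\partial A$ has distance exactly $j$ from $A^\circ$, and likewise for $B$. Hence every $A$--$B$ path $Q$ extends, by a shortest path of length $j$ at each end, to an $A^\circ$--$B^\circ$ path $Q^\circ\subseteq A\cup Q\cup B$.

\subsection{Fat minors}

For $K\geq1$, a \emph{$K$-fat model} of $K_4$ consists of four connected \emph{branch sets} $V_1,\dots,V_4$ and, for all $i<j$, a $V_i$--$V_j$ path $E_{ij}$, called a \emph{branch path}. Any two of these ten sets must be at least $K$ apart, except that $E_{ij}$ meets $V_i$ and $V_j$. A graph containing such a model has a \emph{$K$-fat $K_4$ minor}. A $0$-fat minor is an ordinary minor.

\subsection{Quasi-isometries and partitions}

A graph $G$ is \emph{$(M,a)$-quasi-isometric} to a graph $H$ if there is a map $\varphi\colon V(G)\to V(H)$ such that every vertex of $H$ is within distance $a$ of its image and
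\[
M^{-1}d_G(u,v)-a\leq d_H(\varphi(u),\varphi(v))\leq M d_G(u,v)+a\qquad\text{for all }u,v\in V(G).
\]
A \emph{partition} of $G$ is a partition of $V(G)$ into non-empty \emph{parts}, which need not be connected. Its \emph{quotient} is the graph on the parts in which two parts are adjacent if an edge of $G$ joins them.

\begin{lemma}\label{lem:QI}
If every part of a partition of $G$ lies in a ball of radius $r$, then $G$ is $(2r+1,1)$-quasi-isometric to the quotient $H$.
\end{lemma}

\begin{proof}
The map $\varphi$ that sends each vertex to its part is onto and does not increase distances. A $\varphi(u)$--$\varphi(v)$ path of length $n$ in $H$ yields a $u$--$v$ walk of length at most $n+2r(n+1)$ in $G$.
\end{proof}

\section{Preparatory work: Building a partition one ball at a time}\label{sec:moves}

Let $G$ be a connected graph, fix $\ell,R\in\N$, and write $U^+:=N_\ell(U)$. We choose the parts of a partition one after another, transfinitely if necessary. At any stage, the \emph{regions} are the components of the graph left after deleting all parts chosen so far. A \emph{move} in a region $C$ is a ball $X$ of radius at most $R$ such that
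\begin{enumerate}[label=(M)]
\item\label{M} $X^+$ meets $C$, and no component of $C-X^+$ attaches to two of the parts chosen so far.
\end{enumerate}
Making this move creates the part $C\cap X^+$, with \emph{core} $X$ and \emph{origin} $C$. The components of $C-X^+$ are the \emph{new regions} of the move. All other regions are unchanged and do not attach to the new part. Every part will be created in this way.

\begin{observation}\label{obs:core}
If a region $C$ attaches to a part with core $A$ and origin $C_0$, then $C\subseteq C_0-A^+$. Hence $d(C,A)=\ell+1$, so the connected set $C^+$ avoids $A$ but attaches to it.
\end{observation}

\begin{proof}
Just before that part was created, $C$ lay in the same region as its neighbour in the part, that is, in $C_0$. Moreover, $C$ avoids the part $C_0\cap A^+$.
\end{proof}

Suppose that some regions are declared \emph{good}, by a rule that depends only on the region, the parts it attaches to, and their cores. We require that every region attaching to at most one part is good, and that no good region attaches to more than two. A region is \emph{safe} if it is good or has a move all of whose new regions are good.

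\begin{lemma}\label{lem:recursion}
Suppose that every good region has a move all of whose new regions are safe. Then $G$ has a partition whose quotient has no $K_4$ minor and each of whose parts lies in a ball of radius $R+\ell$.
\end{lemma}

\begin{proof}
By assumption and by definition, every safe region has a move all of whose new regions are safe. Starting with no parts, we make such moves for as long as a region remains. For this we must check that every region $C$ at a limit stage is safe. We may assume that $C$ attaches to at least two parts. Fix two, and consider an earlier stage at which both exist. The region $C_0\supseteq C$ at that stage is safe. By~\ref{M}, no move has been made in $C_0$ since. So $C=C_0$, and $C$ is still safe. As every move covers a new vertex, the process ends with a partition of $G$.

Let $H$ be the graph on the parts in which each part is joined to the older parts to which its origin attaches. There are at most two of these, and $H$ contains the quotient. If a part has two older neighbours $P_1,P_2$, with $P_1$ older than $P_2$, then its origin lies in that of $P_2$ by Observation~\ref{obs:core}. So the origin of $P_2$ attaches to $P_1$, and $P_1P_2\in E(H)$. Thus every finite induced subgraph of $H$ can be built by repeatedly joining a new vertex to a clique of size at most two, and hence has tree-width at most two. Since a $K_4$ minor of $H$ would occur in a finite subgraph, $H$ has none.
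\end{proof}

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:proof}

For $K=0$ the partition into singletons will do, and the components of $G$ can be treated separately. So from now on let $K\geq1$, and let $G$ be a connected graph with no $K$-fat $K_4$ minor. We apply Section~\ref{sec:moves} with the constants
\[
\delta:=5K,\qquad \lambda:=10\delta=50K,\qquad m:=5K+2\lambda=105K,\qquad \ell:=10\lambda=500K,\qquad R:=26\ell.
\]

A triple $(A,B,D)$ is \emph{bypassed} if $A$ and $B$ are balls with $d(A,B)\geq\lambda$, if $D$ is a component of $G-(A\cup B)$ attaching to both, and if some $A$--$B$ path, a \emph{bypass}, has distance at least $\lambda$ from $D$.

A region $C$ is \emph{good} if it attaches to at most one part, or if it attaches to exactly two parts whose cores can be ordered as $(A,B)$ so that
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $(A,B,D)$ is bypassed, where $D$ is the component of $G-(A\cup B)$ containing $C$;
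\item\label{G2} $B$ has radius at most $12\ell$; and
\item\label{G3} $B$ meets the component of $G-A^+$ containing $C$.
\end{enumerate}
By Observation~\ref{obs:core}, the component $D$ always contains $C^+$ and attaches to $A$ and $B$. Note also that
\begin{equation}\label{eq:far}
\text{\ref{G3} holds whenever } d(A,B)>2\ell,
\end{equation}
since the connected set $C\cup B^+$ then avoids $A^+$.

Here is the purpose of these conditions. By~\ref{G1}, a small ball $X$ will separate $A$ from $B$ within $D$, and $X$ will be our move. If a new region lies between two cores that are close together, we have to replace them by one larger ball, and the danger is that the radii grow without bound. But~\ref{G3} ensures that this is needed only for the pair $B,X$, never for $A,X$, and $B$ is small by~\ref{G2}.

\begin{lemma}\label{lem:two}
Every good region that attaches to two parts has a move all of whose new regions are safe.
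\end{lemma}

\begin{lemma}\label{lem:one}
Every region that attaches to at most one part has a move all of whose new regions are safe.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:partition}]
By Lemmas~\ref{lem:two} and~\ref{lem:one} we may apply Lemma~\ref{lem:recursion}. As $R+\ell=13500K$, this proves Theorem~\ref{thm:partition}. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:QI}.
\end{proof}

It remains to prove Lemmas~\ref{lem:two} and~\ref{lem:one}.

\subsection{Finding a \texorpdfstring{$K$}{K}-fat \texorpdfstring{$K_4$}{K4} minor}

The absence of a fat $K_4$ enters the proof only through the next lemma.

\begin{lemma}\label{lem:theta}
Let $k\in\N$, let $A,B$ be disjoint balls, and let $P_1,P_2,P_3$ be $A$--$B$ paths that are pairwise at least $5K+2k$ apart. Then no component of $G-(A\cup B)$ is within distance $k+1$ of two of them.
\end{lemma}

\begin{proof}
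Put $j:=2K+k$. Each of $A,B$ contains two vertices more than $2j$ apart, so we can shrink them by $j$. Call the initial and final subpaths of $P_i^\circ$ of length $K$ its \emph{legs}, and let $M_i$ be the subpath between them. Then
\begin{enumerate}[label=(\alph*)]
\item\label{a} the three sets $N_K(M_i)\supseteq P_i^\circ$ are pairwise at least $K$ apart, as $N_K(M_i)\subseteq N_j(P_i)$;
\item\label{b} every $M_i$ has distance at least $K$ from $A^\circ\cup B^\circ$; and
\item\label{c} $N_K(A^\circ)$ and $N_K(B^\circ)$, which contain the initial and the final legs respectively, are at least $K$ apart, as $d(A^\circ,B^\circ)>2j$.
\end{enumerate}

Suppose that a component $D$ is within distance $k+1$ of $P_1$ and of another $P_i$. The connected set $N_{k+1}(D)$ has distance at least $(j+1)-(k+1)=2K$ from $A^\circ\cup B^\circ$. It contains an $M_1$--$N_K(M_2\cup M_3)$ path $W$, which by symmetry ends in $N_K(M_2)$. Let $M_2'$ consist of $M_2$ and a shortest path from this end of $W$ to $M_2$. Then $M_2'\subseteq N_K(M_2)$, and \ref{b} holds for $M_2'$ too.

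Take $A^\circ,B^\circ,M_1,M_2'$ as branch sets. As branch paths take the four legs of $P_1^\circ$ and $P_2^\circ$, the path $P_3^\circ$, and an $M_1$--$M_2'$ path in $W$. The distance conditions not involving $W$ hold by \ref{a}--\ref{c}. The path $W$ has distance at least $K$ from $M_3$ by its choice, and also from $N_K(A^\circ\cup B^\circ)$, which contains all six legs. So this is a $K$-fat model of $K_4$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

We first find the separating ball. It is centred at one end of a longest jump over a shortest $A$--$B$ path through $D$. A path avoiding the ball would contain a second jump that crosses the first, and Lemma~\ref{lem:theta} forbids this.

\begin{lemma}\label{lem:cut}
If $(A,B,D)$ is bypassed, then some ball of radius $\lambda$ meets every $A$--$B$ path through $D$.
\end{lemma}

\begin{proof}
Let $E$ be a bypass. Each of $A,B$ contains an end of $E$ and a neighbour of $D$, and so has radius at least $(\lambda-1)/2\geq4\delta$. Shrink them by $4\delta$. Every $A$--$B$ path $Q$ through $D$ satisfies
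\begin{equation}\label{eq:bypass}
d(Q^\circ,E^\circ)\geq\lambda-1-8\delta>\delta.
\end{equation}
Let $P$ be a shortest $A$--$B$ path through $D$, and write $P^\circ=p_0\dots p_n$; so $n\geq18\delta$. Put $F_0:=A^\circ$, $F_n:=B^\circ$ and $F_i:=\{p_i\}$ for $0<i<n$, and consider the balls $Z_i:=N_\delta(F_i)$. We have
\begin{equation}\label{eq:geodesic}
d(F_i,F_j)\geq\min\{j-i,\lambda\}\qquad\text{for all } i<j.
\end{equation}
Indeed, an $F_i$--$F_j$ path of length $h<\lambda$ avoids $A$ or $B$, by symmetry $B$. It yields a walk of length $i+h$ from $A^\circ$ to $p_j$ in $G-B$. If $p_j\in A$, then $i+h\geq d(A^\circ,p_j)=j$. Otherwise the walk takes at least $4\delta$ steps to reach its last vertex in $A$. After that it stays in $D$, and so takes at least $j-4\delta$ further steps by the choice of $P$. In both cases $h\geq j-i$.

For $t-s\geq6\delta$, an \emph{$(s,t)$-jump} is a path in $G[A\cup D\cup B]$ that meets $Z_s$ and $Z_t$ and has distance at least $\delta$ from $E^\circ\cup F_0\cup\dots\cup F_n$. No jump meets both $A$ and $B$. Otherwise it would contain an $A$--$B$ path through $D$, which together with $P$ and $E$ would contradict Lemma~\ref{lem:theta} for $k=0$.

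If there is a jump, choose an $(s,t)$-jump $J$ with $t-s$ maximum. By symmetry we may assume that $J$ avoids $B$, which contains $Z_i$ for all $i\geq n-3\delta$. If there is no jump, put $t:=6\delta$. Either way, $3\delta<t<n-3\delta$. We claim that $N_\lambda(p_t)$ is the desired ball.

Suppose that an $A$--$B$ path $Q$ through $D$ avoids it. Then $Q^\circ$ avoids $N_{6\delta}(p_t)$, and hence every $Z_i$ with $|i-t|\leq3\delta$. As $Q^\circ$ meets $Z_0$ and $Z_n$, it contains a $\bigl(\bigcup_{i<t-3\delta}Z_i\bigr)$--$\bigl(\bigcup_{i>t+3\delta}Z_i\bigr)$ path $J'$. By~\eqref{eq:geodesic}, $J'$ has inner vertices. These avoid every $Z_i$, so $J'$ has distance at least $\delta$ from every $F_i$. By~\eqref{eq:bypass}, $J'$ is thus an $(s',t')$-jump with $s'<t-3\delta$ and $t'>t+3\delta$. In particular $J$ exists. Its maximality gives $t'-s'\leq t-s$, and hence $s'>s+3\delta$. It also shows that $J'$ avoids $Z_s$, since otherwise $J'$ would be an $(s,t')$-jump.

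The balls $Z_s$ and $Z_t$ are disjoint by~\eqref{eq:geodesic}, and both meet each of the three connected sets
\[
J,\qquad F_{s+\delta}\cup\dots\cup F_{t-\delta},\qquad (F_0\cup\dots\cup F_s)\cup E^\circ\cup(F_{t+\delta}\cup\dots\cup F_n).
\]
These sets are pairwise at least $\delta$ apart, by \eqref{eq:bypass}, \eqref{eq:geodesic} and the definition of a jump. Choose a $Z_s$--$Z_t$ path in each. The second and third paths end in $p_{t-\delta}$ and $p_{t+\delta}$, as these are the only vertices of their sets in $Z_t$. But both vertices have a neighbour in the connected set
\[
\{p_{s'},\dots,p_{t-\delta-1}\}\cup Z_{s'}\cup J'\cup Z_{t'}\cup\{p_{t+\delta+1},\dots,p_{t'}\}.
\]
This set avoids $Z_s\cup Z_t$: we have seen this for $J'$, and for the rest it follows from~\eqref{eq:geodesic}, since the indices $s<s'<t<t'$ differ by more than $3\delta$. This contradicts Lemma~\ref{lem:theta} for $Z_s,Z_t$ and $k=0$.
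\end{proof}

Doubling the radius of the separating ball makes the bypass available on both sides of it.

\begin{corollary}\label{cor:cut}
If $(A,B,D)$ is bypassed, then there is a ball $X$ of radius $2\lambda$ with the following property. If a component $D'$ of $D-X$ attaches to $A$, then it does not attach to $B$, and $(A,X,D')$ is bypassed provided that $d(A,X)\geq\lambda$. The same holds with $A$ and $B$ interchanged.
\end{corollary}

\begin{proof}
Let $X_0$ be the ball from Lemma~\ref{lem:cut}, and put $X:=N_\lambda(X_0)$. By symmetry it suffices to consider a component $D'$ that attaches to $A$. Take any $A$--$B$ path through $D$, and let $T$ be its final segment starting at its last vertex in $X_0$. We claim that $d(D',T\cup B)\geq\lambda$.

Suppose that some path $S$ from $D'$ to $T\cup B$ has length less than $\lambda$. Walk from $A$ into $D'$, through $D'$ to $S$, along $S$, and if necessary on along $T$ to $B$. This walk avoids $X_0$, as $d(D',X_0)>\lambda$. It contains an $A$--$B$ path, whose inner vertices must therefore lie in a component of $G-(A\cup B)$ other than $D$. Hence they are all inner vertices of $S$, which contradicts $d(A,B)\geq\lambda$.

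By the claim, $D'$ does not attach to $B$, so it is a component of $G-(A\cup X)$. It attaches to $X$, because $D$ is connected and $D'\neq D$. If $E$ is a bypass for $(A,B,D)$, then the connected set $E\cup B\cup T$ contains an $A$--$X$ path, and this has distance at least $\lambda$ from $D'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $C$ be the region, let $A,B,D$ be as in \ref{G1}--\ref{G3}, and let $X$ be given by Corollary~\ref{cor:cut}. Consider a component $C'$ of $C-X^+$. The connected set $(C')^+\subseteq C^+\subseteq D$ avoids $X$, so it lies in a component $D'$ of $D-X$. If $C'$ attaches to the part with core $A$, then $d(C',A)=\ell+1$, so $D'$ attaches to $A$; and likewise for $B$. Hence $C'$ does not attach to both parts. Since $C$ does, $X^+$ meets $C$, and $X$ is a move. To show that $C'$ is safe after this move, we may assume that it attaches to the new part and to one old part.

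Suppose first that the old part has core $A$. Then all neighbours of $D'$ outside $D'$ lie in $A\cup X$. The component of $G-A^+$ containing $C$ meets $D'$, and by~\ref{G3} it is not contained in $D'$. So it meets $X$. In particular $d(A,X)>\ell-4\lambda\geq\lambda$, so $(A,X,D')$ is bypassed. Thus $C'$ is good, with the ordered pair $(A,X)$.

Now suppose that the old part has core $B$. If $d(B,X)>2\ell$, then $C'$ is good with the pair $(B,X)$, by Corollary~\ref{cor:cut} and~\eqref{eq:far}. Otherwise consider the ball $Y:=N_{3\ell}(B)$, whose radius is at most $15\ell$ by~\ref{G2}. As $X\subseteq N_{2\ell+4\lambda}(B)$, we have $\partial C'\subseteq N_{\ell+1}(B\cup X)\subseteq Y^+$. So $Y$ is a move in $C'$ whose new regions attach only to the part it creates. Hence $C'$ is safe.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:one}}

If the boundary of a region is widely spread, the following lemma provides a second core, together with candidates for a bypass.

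\begin{lemma}\label{lem:tripod}
Let $A$ be a ball and $C$ a component of $G-A^+$. Suppose that $u_1,u_2,u_3\in\partial C$ are pairwise more than $12\ell$ apart. Then there are a ball $B$ of radius $2m$ that meets $C$, and three $A$--$B$ paths that are pairwise at least $m$ apart.
\end{lemma}

\begin{proof}
For each vertex outside $A$ fix a neighbour closer to $A$. Following these from a vertex $v$ gives a shortest $v$--$A$ path $W_v$, whose end in $A$ we call $\pi(v)$. Thus $\pi$ is constant on $W_v$. If $v\in C$, then $W_v$ stays in $C$ until it enters $A^+$. Since $2(\ell+1)+4m\leq3\ell$, the triangle inequality shows for all vertices $z,z'$ that
\begin{equation}\label{eq:low}
\text{if } d(z,A)\leq\ell+1 \text{ and } d(\pi(z),\pi(z'))>3\ell, \text{ then } d(z,z')>2m.
\end{equation}

The vertices $\pi(u_i)$ are pairwise more than $9\ell$ apart. Follow a path in $C$ from $u_1$ towards $u_2$, up to its first vertex $v$ with $d(\pi(v),\pi(u_1))>6\ell$. Extend this segment by $W_{u_1}$ and $W_v$ to a walk $P$ from $\pi(u_1)$ to $\pi(v)$. Choose $u\in\{u_2,u_3\}$ with $d(\pi(u),\pi(v))>3\ell$. Then $d(\pi(u),\pi(p))>3\ell$ for all $p\in P$, so $d(W_u,P)>2m$ by~\eqref{eq:low}. Let $Q$ be a walk that runs from $\pi(u)$ along $W_u$ to $u$, continues in $C$ towards $u_1$, and stops as soon as it is at distance $2m$ from some $p\in P$. Thus $d(P,Q)=2m$. Put $W:=W_p$.

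Both $P$ and $Q$ have a vertex in $C$ within distance $2m$ of $p$. For $Q$ this is its last vertex. For $P$ it is $p$ itself if $p\in C$. Otherwise $p$ lies on $W_{u_1}$ or $W_v$, and as $d(p,A)\geq\ell+1-2m$, we may take the last vertex of that path in $C$. On the other hand, $\pi(p)$ is more than $3\ell$ from the first vertex of $Q$. It is also more than $3\ell$ from one end of $P$, which after reversing $P$ if necessary is its first vertex. So by~\eqref{eq:low}, neither walk comes within distance $2m$ of $W$ before entering $C$.

Let $P'$ and $Q'$ be the initial segments of $P$ and $Q$ up to their first vertices $x$ and $y$ within distance $2m$ of $W$. We have shown that $x,y\in C$ and that $P',Q',W$ are pairwise at least $2m$ apart. Choose $x',y'\in W$ with $d(x,x')=d(y,y')=2m$. The roles of $P'$ and $Q'$ are symmetric from here on, so assume that $d(x',A)\leq d(y',A)$. The ball $B:=N_{2m}(x')$ meets $C$ in $x$, and it avoids $A$ as $\ell>4m$.

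Let $S$ be a shortest $y$--$y'$ path, let $W'$ be the segment of $W$ from $y'$ to $x'$, and let $W''$ be the final segment of $W$ starting $2m$ steps after $x'$. The sets $P'$, $W''$ and $Q'\cup W'$ are pairwise at least $2m$ apart, and $S\subseteq N_m(Q'\cup W')$. Hence the connected sets $P'$, $W''$ and $Q'\cup S\cup W'$ are pairwise at least $m$ apart. Each meets $A$ and $B$, and so contains an $A$--$B$ path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $C$ be the region. Every ball of radius at most $R$ that meets $C$ is a move. If $C$ attaches to no part, any such move will do. So let $C$ attach to exactly one part, with core $A$. By Observation~\ref{obs:core}, $C$ is a component of $G-A^+$. We distinguish three cases.

\emph{Case 1: $\partial C$ lies in a ball of radius $R$.} This ball is a move whose new regions attach only to the part it creates.

\emph{Case 2: Three vertices of $\partial C$ are pairwise more than $12\ell$ apart.} We make the move $B$ given by Lemma~\ref{lem:tripod}. Let $C'$ be a new region that attaches to two parts, and let $D$ be the component of $G-(A\cup B)$ containing it. As $B$ has radius $2m$ and meets $C$, the pair $(A,B)$ satisfies \ref{G2} and~\ref{G3}, and $d(A,B)>\ell-4m\geq\lambda$. By Lemma~\ref{lem:theta} with $k=\lambda$, one of the three paths from Lemma~\ref{lem:tripod} is a bypass for $(A,B,D)$. So $C'$ is good.

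\emph{Case 3: Neither of these holds.} Then there are $u,v\in\partial C$ with $d(u,v)>26\ell$, and the balls $U:=N_{12\ell}(u)$ and $V:=N_{12\ell}(v)$ cover $\partial C$. We make the move $U$. Let $C'$ be a new region that attaches to two parts. Its vertices with a neighbour in the old part lie in $\partial C\setminus U\subseteq V$. So $V$ is a move in $C'$, and none of its new regions attaches to the old part. To see that $C'$ is safe, it remains to show that every new region $C''$ of this second move that attaches to the parts with cores $U$ and $V$ is good.

As $d(U,V)>2\ell$, the pair $(U,V)$ satisfies \ref{G3} by~\eqref{eq:far}, and \ref{G2} is clear. The component $D$ of $G-(U\cup V)$ containing $C''$ avoids $\partial C$, so $D\subseteq C$. Let $w$ be the centre of $A$; then $d(w,u)=d(w,v)=d(w,C)$. The union of a shortest $u$--$w$ path and a shortest $v$--$w$ path contains a $U$--$V$ path $E$. Every vertex of $E$ has distance at least $12\ell$ from both $u$ and $v$, and hence distance at most $d(w,C)-12\ell$ from $w$. So $d(E,D)\geq12\ell\geq\lambda$, which proves~\ref{G1}.
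\end{proof}

\begin{thebibliography}{10}

\bibitem{ADG}
S.~Albrechtsen, M.~Distel and A.~Georgakopoulos, \emph{Excluding $K_{2,t}$ as a fat minor}, arXiv:2510.14644 (2025).

\bibitem{ADGsmall}
S.~Albrechtsen, M.~Distel and A.~Georgakopoulos, \emph{Small counterexamples to the fat minor conjecture}, arXiv:2601.05761 (2026).

\bibitem{AHJKW}
S.~Albrechtsen, T.~Huynh, R.~W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A Menger-type theorem for two induced paths}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem{AJKW}
S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs}, arXiv:2408.15335 (2024).

\bibitem{Andreae}
T.~Andreae, \emph{On a pursuit game played on graphs for which a minor is excluded}, J. Combin. Theory Ser.~B \textbf{41} (1986), 37--47.

\bibitem{DHIM}
J.~Davies, R.~Hickingbotham, F.~Illingworth and R.~McCarty, \emph{Fat minors cannot be thinned (by quasi-isometries)}, arXiv:2405.09383 (2024).

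\bibitem{DGHLM}
M.~Distel, U.~Giocanti, J.~Hodor, C.~Legrand-Duchesne and P.~Micek, \emph{A coarse Gallai theorem}, arXiv:2601.18439 (2026).

\bibitem{FP}
K.~Fujiwara and P.~Papasoglu, \emph{A coarse-geometry characterization of cacti}, arXiv preprint (2023).

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and metric spaces}, arXiv:2305.07456 (2023).

\bibitem{NSS}
T.~Nguyen, A.~Scott and P.~Seymour, \emph{A counterexample to the coarse Menger conjecture}, arXiv:2401.06685 (2024).

\end{thebibliography}

\end{document}
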